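\documentclass[aps,prx,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Yin}{Y_{\rm in}}
\newcommand{\Yout}{Y_{\rm out}}
\newcommand{\Yold}{Y_{\rm old}}
\newcommand{\Pf}{\Psi_{\rm f}}

\begin{document}

\title{Smooth Hybrid Lattice Surgery with the Minimum Number of Measurement Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many rounds of measurement are needed for smooth hybrid lattice surgery between group surface codes. For finite groups $G,G'$ and an interface subgroup $K\le G\times G'$, let $\ell(K)$ be the first index at which the derived series of $G\times G'$ lies inside $K$. When $\ell(K)$ is finite, we give a constant-depth merge and split that performs the complete logical $K$-coset measurement in $\ell(K)$ rounds, without postselection. Our central result is that this count is optimal. With fewer rounds, the depth or the number of qubits used per unit length must grow polynomially with the boundary length $n$. This holds for arbitrary classical feedforward and tolerates a small constant error. Surgery of constant depth and width therefore exists if and only if $\ell(K)$ is finite. For all other interfaces, such as the diagonal interface between two $A_5$ patches, the time required at constant width lies between $\Omega(\sqrt{\log n})$ and $O(\log n)$.
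\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A topological code is useful for computation only if its logical operations are local and fast. In the surface code, lattice surgery measures a joint logical parity by acting along the seam between two patches~\cite{horsman}. In the absence of noise, one shallow circuit and one round of measurements suffice, however long the seam is.

Surface codes based on non-Abelian groups~\cite{kitaev,beigi} support a larger family of surgery operations, including routes to non-Clifford gates~\cite{cowtan,huang,li}. Ding, Chen, and Huang~\cite{ding} recently showed that merging and splitting the smooth boundaries of a $G$ patch and a $G'$ patch measures a coset of the interface subgroup $K\le G\times G'$. They correct the merge outcomes in parallel under subnormality and nilpotency assumptions, and one at a time otherwise. Their split keeps only trivial-representation outcomes, and some interfaces need one further postselection. Lu~\cite{lu} has since given a deterministic smooth split for Hopf-algebra surface codes, with depth linear in the length of the cut.

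For solvable groups, constant-depth adaptive circuits are known for ribbon operators and charge measurements~\cite{bkkk}, and gauging can be done in a number of rounds equal to the derived length~\cite{tvv}. Such constructions extend to solvable anyon theories~\cite{ren}. Whether solvability is necessary was asked in Ref.~\cite{bkkk}, and necessity was conjectured in Refs.~\cite{tvv,ren}. Recent results point the other way. With polynomially many ancillas, eight rounds simulate any constant-depth adaptive circuit with $\mathsf{TC}^0$ feedforward~\cite{grewal}. By work of Folkertsma and Speelman, even nonsolvable quantum doubles can then be prepared in constant depth (see Sec.~1.4 of Ref.~\cite{grewal}). Grewal and Parham ask whether this collapse survives when the circuit respects the lattice geometry and has a constant density of ancillas.

In this work, we settle the corresponding question for smooth lattice surgery. Write $\G=G\times G'$, $\G^{(0)}=\G$, and $\G^{(j+1)}=[\G^{(j)},\G^{(j)}]$. Our central result is that, on a long seam, the minimum number of rounds for surgery of constant depth and width is exactly
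\begin{equation}
\ell(K)=\min\{j:\G^{(j)}\le K\},
\label{eq:ell}
\end{equation}
where $\ell(K)=\infty$ means that no such surgery exists. The construction combines Kilian's randomization of group products~\cite{kilian} with the layer-by-layer removal of Abelian charges in Refs.~\cite{bkkk,tvv,ren}. Those methods already give some constant number of rounds for solvable groups. The new content is the exact count, and above all the lower bound, which applies to every adaptive circuit near the seam.

The paper is organized as follows. Section~\ref{sec:review} recalls the logical measurement and defines the circuit model. Section~\ref{sec:surgery} constructs the merge and split and corrects all outcomes. Section~\ref{sec:lower} derives the lower bound from a statement about symmetric spin chains. Section~\ref{sec:applications} gives applications, and Section~\ref{sec:discussion} lists what remains open. Appendix~\ref{app:chain} proves the statement about chains.

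\section{Review}
\label{sec:review}

\subsection{Logical $K$-Coset Measurement}

Take a $G$ patch and a $G'$ patch with rough left and right boundaries and facing smooth boundaries of $n$ edges. Folding one onto the other gives a single $\G$ patch. Its \emph{seam} is the folded smooth boundary, with labels $x_1,\dots,x_n\in\G$ oriented from left to right. The logical state $\ket\lambda_L$, $\lambda\in\G$, is the uniform superposition of the configurations with trivial flux through every plaquette and $x_1\cdots x_n=\lambda$.

For any subgroup $K\le\G$, the complete $K$-coset measurement has one projector for each right coset $c$ of $K$,
\begin{equation}
\mathsf P_c=\sum_{\lambda\in c}\ket\lambda_L\bra\lambda .
\end{equation}
Let $H$ be the projection of $K$ to $G$, and put $N=\{g:(g,e)\in K\}$ and $N'=\{g':(e,g')\in K\}$. Since $\G^{(j)}=G^{(j)}\times G'^{(j)}$,
\begin{equation}
\ell(K)=\min\{j: G^{(j)}\le N\text{ and }G'^{(j)}\le N'\}.
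\label{eq:ellN}
\end{equation}

The protocol of Ref.~\cite{ding} realizes the outcomes $c\subseteq H\times G'$ and leaves the boundary of the $G$ patch restricted to $H$. The split outcome it keeps has probability $(|N'|/|G'|)^{n-1}$. Here we require that every outcome be accepted and that both patches return to their original code spaces.

\subsection{Adaptive Circuits}

A protocol acts on a strip consisting of all edges on the seam side of some horizontal row. The row itself is not touched. We divide the strip into columns $0,\dots,n$. Column $i$ contains the horizontal edges between positions $i-1$ and $i$, the vertical edges at position $i$, and ancillas initialized in a product state. The \emph{width} is the least integer $b$ such that every column has dimension at most $2^b$.

A \emph{layer} consists of arbitrary unitaries on disjoint sets of one or two neighboring columns. A \emph{round} consists of simultaneous projective measurements, one on each column. A protocol alternates circuits $V_0,\dots,V_R$ with $R$ rounds and uses at most $D$ layers in total. We call $D$ its \emph{depth}. Gates and measurements may depend arbitrarily on all earlier outcomes. At the end, a coset $c$ is announced as a function of the outcomes.

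The protocol is \emph{exact} if each sequence of outcomes acts on the code space as a multiple of $\mathsf P_c$ and leaves the ancillas in an input-independent state. For lower bounds we use a weaker requirement. The \emph{error} $\eta$ is the average probability that, on the single input $\ket+_L\propto\sum_\lambda\ket\lambda_L$, the data fail a test for the state $\ket c_L\propto\sum_{\lambda\in c}\ket\lambda_L$. Exact protocols have $\eta=0$. Constants in asymptotic notation may depend on $\G$.

\section{Smooth lattice surgery without postselection}
\label{sec:surgery}

\subsection{Smooth Merge and Split}

Assume $1\le\ell=\ell(K)<\infty$; for $\ell=0$ there is nothing to measure. Let $C$ be the largest normal subgroup of $\G$ contained in $K$, and set $\Gamma=\G/C$ and $\bar K=K/C$. Derived subgroups are normal, so $\Gamma$ has derived length $\ell$. We identify cosets of $K$ in $\G$ with cosets of $\bar K$ in $\Gamma$, and write $\gamma_i\in\Gamma$ for the image of $x_i$.

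\begin{enumerate}
\item \emph{Initialize.} Place a $\Gamma$-valued ancilla $t_i$ in each column $i=0,\dots,n-1$. Prepare $t_0$ in the uniform superposition over $\bar K$, and the others in the uniform superposition over $\Gamma$. By convention $t_n=e$.

\item \emph{Smooth merge.} Compute the plaquette words
\begin{equation}
y_i=t_{i-1}\gamma_it_i^{-1},\qquad i=1,\dots,n,
\label{eq:merge}
\end{equation}
into fresh registers and measure them simultaneously. Announce $c=\bar Ky_1\cdots y_n$.

\item \emph{Smooth split.} Remove the ancillas in stages $j=\ell,\dots,1$. At the start of stage $j$ they hold labels in $\Gamma/\Gamma^{(j)}$, which has the Abelian normal subgroup $Q_j=\Gamma^{(j-1)}/\Gamma^{(j)}$. Fix coset representatives for $Q_j$, including $e$. Factor each register as $t_i=a_is_i$, with $a_i\in Q_j$ and $s_i$ a representative. Measure all $a_i$ in the character basis and apply the correction of Sec.~\ref{sec:correction}. The $s_i$, read in $\Gamma/\Gamma^{(j-1)}$, are the labels for the next stage.
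\end{enumerate}

The merge and the first split stage measure different registers in fixed bases, so they share one round. The procedure thus has $\ell$ rounds. For two $\Z_2$ patches with diagonal $K$, it is ordinary lattice surgery.

\subsection{Logical Operation}

For fixed seam labels, Eq.~\eqref{eq:merge} is a bijection between $(t_0,\dots,t_{n-1})\in\Gamma^n$ and $(y_1,\dots,y_n)\in\Gamma^n$. Its inverse is
\begin{equation}
t_{i-1}=y_it_i\gamma_i^{-1},\qquad t_n=e.
\label{eq:recursion}
\end{equation}
In particular $t_0=(y_1\cdots y_n)(\gamma_1\cdots\gamma_n)^{-1}$, which lies in $\bar K$ exactly when $x_1\cdots x_n\in c$. The merge therefore acts as
\begin{equation}
\ket{x}\longmapsto
\frac{\mathbf 1[x_1\cdots x_n\in c]}{\sqrt{|\bar K|\,|\Gamma|^{n-1}}}\;\ket x\ket{t(x,y)} .
\label{eq:merge-action}
\end{equation}
This step works for every finite group, and the outcomes $y_i$ never need to be corrected. It remains to erase the ancillas without leaving a phase that depends on $x$.

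\subsection{Correction of the Split Outcomes}
\label{sec:correction}

At stage $j$, Eq.~\eqref{eq:recursion} holds in $\Gamma/\Gamma^{(j)}$. Substituting $t_i=a_is_i$ gives
\begin{equation}
a_{i-1}=(y_ia_iy_i^{-1})\beta_i,\qquad
\beta_i=y_is_i\gamma_i^{-1}s_{i-1}^{-1}\in Q_j,\qquad a_n=s_n=e.
\label{eq:beta}
\end{equation}
Label the outcomes by characters $\chi_i$ of $Q_j$, so that the measurement contributes the amplitude $|Q_j|^{-n/2}\prod_{i=0}^{n-1}\chi_i(a_i)$. From the outcomes, compute classically the characters
\begin{equation}
\xi_1=\chi_0,\qquad \xi_{i+1}(a)=\chi_i(a)\,\xi_i(y_iay_i^{-1}),\qquad 1\le i<n.
\end{equation}
Equation~\eqref{eq:beta} gives $\chi_i(a_i)\xi_i(a_{i-1})=\xi_{i+1}(a_i)\xi_i(\beta_i)$. Multiplying over $1\le i<n$ and using $a_{n-1}=\beta_n$, we obtain
\begin{equation}
\prod_{i=0}^{n-1}\chi_i(a_i)=\prod_{i=1}^{n}\xi_i(\beta_i).
\end{equation}
Each $\beta_i$ depends only on the known $y_i$ and on surviving registers in columns $i-1$ and $i$. Two layers of diagonal gates $\xi_i(\beta_i)^{-1}$ therefore cancel the phase. These gates may act as the identity on basis states with $\beta_i\notin Q_j$, which do not occur.

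After the last stage, every sequence of outcomes has acted as $(|\bar K||\Gamma|^{2n-1})^{-1/2}$ times the projector onto $x_1\cdots x_n\in c$. On the code space this projector is $\mathsf P_c$.

\subsection{Arbitrary Interfaces}

For general $K$ we use the standard device of running a tree circuit by teleportation~\cite{lu2022}. Arrange the seam edges into a balanced $f$-ary tree of intervals. Give each internal node a register at a junction between two of its children. Different nodes then use different junctions.

Level by level, teleport the children's registers to the parent's column, write their ordered product into the parent's register, and teleport them back. Teleportation through a chain of Bell pairs takes one round and constant depth. Nodes on one level occupy disjoint intervals, so each link carries at most $f$ registers at a time. Finally, measure the coset of the root and undo the levels in reverse order. Together, the two constructions prove the following.

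\begin{theorem}
\label{thm:upper}
If $\ell(K)<\infty$, there is an exact protocol with $R=\ell(K)$, $D=O(\ell(K))$, and $b=O(1)$. For every $K$ and every integer $f\ge2$, there is an exact protocol with $R,D=O(1+\log n/\log f)$ and $b=O(f)$.
\end{theorem}

\section{Lower bound on the number of rounds}
\label{sec:lower}

Choose an integer $\kappa\ge1$ such that, for all $j$, every element of $\G^{(j+1)}$ is a product of at most $\kappa$ commutators of elements of $\G^{(j)}$. One may take $\kappa=|\G|$. Put $\alpha=20\kappa$.

\begin{theorem}
\label{thm:lower}
If a protocol has $R<\ell(K)$ rounds and error $\eta\le\alpha^{-2R}/3200$, then
\begin{equation}
n\le 6(D+4)\bigl[\,2\cdot10^4\,\alpha^{2R}\,b\,(D+4)\bigr]^R .
\label{eq:lower}
\end{equation}
\end{theorem}

The reason is that a coset measurement places opposite charges at the two rough boundaries and leaves no charge between them. We show that, after $R$ rounds, a shallow circuit can separate only charges on which $\G^{(R)}$ acts by scalars.

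\subsection{Symmetric Chains}

Let $\G$ act on sites $i=0,\dots,n$, each of dimension at most $d$, through unitary representations $U_i$. Call a protocol on this chain \emph{symmetric} if the following hold:
\begin{enumerate}
\item It starts in a product of invariant vectors.
\item Each gate commutes with the product of the $U_i(g)$ over its support.
\item Each measurement projector on site $i$ commutes with $U_i(g)$.
\end{enumerate}
Symmetric circuits with symmetric measurements were studied in Ref.~\cite{gunn}. Let $\Pf$ denote the final state, with the outcomes recorded coherently.

\begin{proposition}
\label{prop:chain}
Consider a symmetric protocol with $R$ rounds and depth at most $D\ge1$, such that
\begin{equation}
\|U_1(g)\cdots U_i(g)\Pf-\Pf\|\le\epsilon
\qquad\text{for all }g\in\G,\ 1\le i<n.
\label{eq:neutral}
\end{equation}
Let $m\ge1$ be an integer with $n-1\ge2(2D+1)(4m+1)^R$, and set $\delta=8D\ln d/m$. Then
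\begin{equation}
|\bra{\Pf}U_0(g)\ket{\Pf}|\ge1-3\alpha^R(\epsilon+\sqrt\delta)
\qquad\text{for all }g\in\G^{(R)}.
\label{eq:scalar}
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:chain}.

\subsection{Reduction from Lattice Surgery}
\label{sec:reduction}

We now turn an arbitrary surgery protocol into a symmetric one. Let $z_1,\dots,z_n$ label the untouched row bounding the strip. A flux-free configuration is specified by $z$ and arbitrary vertical labels, and its logical label is $z_1\cdots z_n$. A logical state with normalized wave function $\varphi$ therefore has the form
\begin{equation}
\sum_\lambda\varphi(\lambda)\ket\lambda_L\propto
\sum_z\varphi(z_1\cdots z_n)\ket{{\rm strip}(z)}\ket z\ket{{\rm rest}(z)},
\end{equation}
where all three factors are unit vectors. The protocol does not act on the last two, so we may replace them using the isometry
\begin{equation}
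\ket z\ket{{\rm rest}(z)}\longmapsto
|\G|^{-1/2}\sum_{\tau:\ \tau_{i-1}^{-1}\tau_i=z_i\ \forall i}\ket{\tau_0,\dots,\tau_n}.
\end{equation}
Assign the $\G$-valued register $\tau_i$ to column $i$, and let $U_i(g)$ multiply it from the left. The site dimension is at most $2^b|\G|\le4^b$.

The state $\ket{{\rm strip}(z)}$ is made in two layers from a product state $\ket0$, in which vertical edges are in uniform superposition and horizontal edges equal $e$. The gate on columns $i-1,i$ writes the horizontal labels of column $i$. These are determined by $z_i=\tau_{i-1}^{-1}\tau_i$ and the adjacent vertical labels, so the gate commutes with $U_{i-1}(g)U_i(g)$. Insert these two layers before the protocol and their inverse after it. The depth is now at most $D'=D+4$, and at both ends the logical state $\varphi$ is represented by
\begin{equation}
\ket{\widetilde\varphi}\propto\sum_\tau\varphi(\tau_0^{-1}\tau_n)\ket\tau\ket0 .
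\end{equation}
The input $\ket+_L$ becomes a product of invariant vectors. The original gates and measurements do not touch $\tau$, so the new protocol is symmetric.

Every $\ket{\widetilde\varphi}$ is invariant under $U_i(g)$ for $0<i<n$, and
\begin{equation}
\bra{\widetilde\varphi}U_0(g)\ket{\widetilde\varphi}
=\frac1{|\G|}\sum_{\tau_0,\lambda\in\G}\overline{\varphi(\lambda)}\,\varphi(\tau_0^{-1}g\tau_0\lambda).
\label{eq:endcharge}
\end{equation}
For a coset state $\ket c_L$, this is the fraction $p(g)$ of elements $\tau_0$ with $\tau_0^{-1}g\tau_0\in K$. It does not depend on $c$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The subgroup $J=\G^{(R)}$ is normal and is not contained in $K$. The average of $p$ over $J$ is therefore $|J\cap K|/|J|\le1/2$. Fix $g\in J$ with $p(g)\le1/2$.

Project $\Pf$ onto the subspace in which the data are in the announced coset state, and normalize. The resulting vector is within $\sqrt{2-2\sqrt{1-\eta}}\le\sqrt{2\eta}$ of $\Pf$. Hence Eq.~\eqref{eq:neutral} holds with $\epsilon=2\sqrt{2\eta}\le\alpha^{-R}/20$, and
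\begin{equation}
|\bra{\Pf}U_0(g)\ket{\Pf}|\le p(g)+\epsilon\le0.55 .
\end{equation}
Take $m=4800\,\alpha^{2R}bD'$. Then $\delta\le12bD'/m$, so $\sqrt\delta\le\alpha^{-R}/20$. If Proposition~\ref{prop:chain} applied, the same expectation value would have modulus at least $0.7$. Its condition on $n$ must therefore fail. This gives $n\le2(2D'+1)(4m+1)^R$, which implies Eq.~\eqref{eq:lower}.
\end{proof}

\subsection{Consequences}

For fixed $R<\ell(K)$, Eq.~\eqref{eq:lower} forces $b(D+4)=\Omega(n^{1/(R+1)})$, even at a small constant error. Thus, for large $n$, \emph{the minimum number of rounds is exactly $\ell(K)$} among protocols of constant width and depth. The minimum is unchanged if both may grow as $n^{o(1)}$.

Suppose instead that $\ell(K)=\infty$, $b=O(1)$, and $\eta\le1/n$. If $R\le\sqrt{\log n}$, the error condition of Theorem~\ref{thm:lower} holds for large $n$. Equation~\eqref{eq:lower} then gives $\log n=O\bigl(R^2+(R+1)\log(D+4)\bigr)$. In every case,
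\begin{equation}
R+D=\Omega\bigl(\sqrt{\log n}\bigr),
\end{equation}
while Theorem~\ref{thm:upper} achieves $R+D=O(\log n)$.

Some restriction on the width is necessary. For any fixed $\nu>0$, the choice $f=\lceil n^\nu\rceil$ gives constant $R$ and $D$ with $b=O(n^\nu)$. When $\ell(K)=\infty$, constant time is therefore possible at every polynomial width and at no width $n^{o(1)}$.

\section{Applications}
\label{sec:applications}

\subsection{Magic-State and Diagonal Interfaces}

Table~\ref{tab:rounds} evaluates Eq.~\eqref{eq:ellN} for the interfaces in the magic-state protocols of Ref.~\cite{ding}, and for several diagonal subgroups $K=\{(g,g)\}$. The $CZ$ and $CCX$ interfaces need one round, because there $N$ contains the commutator subgroup of $D_4$. Each $T$ and $CS$ interface needs exactly two. Any interface between cyclic or dihedral patches needs at most two, however large the groups are.

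\begin{table}[h]
\caption{Rounds for smooth surgery. The third column counts only the correction rounds in the merge of Ref.~\cite{ding}, whose split is postselected. The last column is the optimal count for the whole deterministic operation. Here $D_k$ has order $2k$.}
\label{tab:rounds}
\begin{tabular}{llcc}
\hline\hline
Interface & $(G,G')$ & Ref.~\cite{ding} & $\ell(K)$\\
\hline
$T_1$ & $(\Z_4,D_4)$ & 2 & 2\\
$T_2$ & $(D_4,\Z_2)$ & 3 & 2\\
$CZ$, $CCX$ & $(D_4,\Z_2)$ & 1 & 1\\
$CS_1$ & $(\Z_2,D_4)$ & 2 & 2\\
$CS_2$ & $(D_4,\Z_2^2)$ & 2 & 2\\
diagonal & $(D_{2^k},D_{2^k})$, $k\ge2$ & $k$ & 2\\
diagonal & $(S_3,S_3)$ & $n-1$ & 2\\
diagonal & $(S_4,S_4)$ & $n-1$ & 3\\
diagonal & $(A_5,A_5)$ & $n-1$ & $\infty$\\
\hline\hline
\end{tabular}
\end{table}

Finite solvable groups exist with every derived length. At constant width and depth, each additional round therefore allows logical measurements that were impossible before. The collapse of Ref.~\cite{grewal} does not occur in this setting.

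\subsection{Electric Ribbon Operators}

Take $G'=\{e\}$ and an irreducible unitary representation $\rho$ of $G$. The electric ribbon operator $\rho(x_1\cdots x_n)_{11}$ maps $\ket+_L$ to the state with $\varphi(\lambda)\propto\rho(\lambda)_{11}$. By Schur's lemma, Eq.~\eqref{eq:endcharge} then equals $\operatorname{tr}\rho(g)/\dim\rho$.

Suppose this state is produced deterministically and exactly, for all $n$, with fixed $R$, $D$, and $b$. Proposition~\ref{prop:chain} with $\epsilon=0$ and $m\to\infty$ gives $|\operatorname{tr}\rho(g)|=\dim\rho$ for all $g\in G^{(R)}$. Thus $\rho(G^{(R)})$ consists of scalars. For a perfect group such as $A_5$, only the trivial representation qualifies. For circuits confined near this ribbon, the question of Ref.~\cite{bkkk} about nonsolvable groups has a negative answer.

\section{Discussion}
\label{sec:discussion}

We have shown that the complete $K$-coset measurement can always be performed without postselection, and that $\ell(K)$ is its exact cost in rounds at constant depth and width. One round is enough to learn the coset for any finite group. The remaining rounds are spent restoring the original codes.

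Three questions remain open. First, for nonsolvable interfaces there is a gap between $\sqrt{\log n}$ and $\log n$. Our argument loses a constant factor in accuracy per round, which produces the factor $\alpha^{2R^2}$ in Eq.~\eqref{eq:lower}. Second, the lower bound concerns operations along a line. It does not settle the conjectures of Refs.~\cite{tvv,ren} or the question of Ref.~\cite{grewal} on preparing two-dimensional ground states. Third, as in Ref.~\cite{ding}, we have analyzed noiseless circuits. If $K$ is not normal, the ancilla $t_0$ temporarily carries information about the label within the coset, so a fault-tolerant version would need further protection.

\appendix

\section{Proof of Proposition~\ref{prop:chain}}
\label{app:chain}

We follow symmetry strings with local endpoint operators~\cite{string} backward through the protocol. For unitary circuits this is a known method~\cite{huangchen}. With feedforward, an endpoint operator comes to depend on outcomes from the whole chain. We remove this dependence in two steps. A recovery map supplies a local substitute for the distant outcomes, and a group commutator cancels the error made by the substitution. The chain-rule argument in the first step resembles the one used for quantum Darwinism in Ref.~\cite{darwin}.

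Entropies are in nats, and $F(\sigma,\sigma')=\|\sqrt\sigma\sqrt{\sigma'}\|_1$. We use the Fawzi--Renner theorem~\cite{fr}: for every finite-dimensional state $\sigma_{ABY}$, there is a channel $\mathcal R:B\to BY$ with
\begin{equation}
F\bigl(\sigma_{ABY},({\rm id}_A\otimes\mathcal R)(\sigma_{AB})\bigr)\ge e^{-I(A:Y|B)/2}.
\label{eq:FR}
\end{equation}

\subsection{Strings}

Give each site one blank record register per round. We implement a round by on-site unitaries that write the outcomes into these registers, and implement feedforward by coherent control on them. The whole protocol is then unitary. We may also add spare blank ancillas to any site. The protocol does not touch them, and $\G$ acts trivially on all added registers.

At a given time, let $W$ be the remaining evolution, and define
\begin{equation}
\Psi(h)=W^\dagger U_0(h)\Pf,\qquad h\in\G .
\end{equation}
Thus $\Psi(e)$ is the actual state. For an interval $\Omega\subseteq\{1,\dots,n-1\}$, let $U_{<\Omega}(g)$ be the product of $U_i(g)$ over all sites to its left. A \emph{$g$-string ending in $\Omega$} is a unitary
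\begin{equation}
T=u\,U_{<\Omega}(g),
\end{equation}
where $u$ is block diagonal in the records of all completed rounds and, for each value of those records, acts only on $\Omega$.

For a subgroup $J$, we say that $\mathsf S(J,L,\epsilon)$ holds if, for every interval $\Omega$ of $L$ sites and every $g\in J$, some $g$-string $T$ ending in $\Omega$ satisfies
\begin{equation}
\|T\Psi(h)-\Psi(gh)\|\le\epsilon\qquad\text{for all }h\in J.
\label{eq:S}
\end{equation}
At the final time, $\mathsf S(\G,1,\epsilon)$ holds by Eq.~\eqref{eq:neutral}, with $T=U_0(g)\cdots U_i(g)$.

Conjugating a string by one symmetric layer gives a string whose interval is larger by at most one site on each side. Indeed, only gates that meet $\Omega$ can fail to commute with it. Passing backward through a circuit $V_k$ therefore gives
\begin{equation}
\mathsf S(J,L,\epsilon)\ \Longrightarrow\ \mathsf S(J,L+2D,\epsilon).
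\label{eq:circuitstep}
\end{equation}
In the next two subsections we show that, for $J$ in the derived series, passing backward through a round gives
\begin{equation}
\mathsf S(J,L,\epsilon)\ \Longrightarrow\
\mathsf S\bigl([J,J],\,4mL,\,20\kappa\epsilon+8\kappa\sqrt\delta\bigr).
\label{eq:roundstep}
\end{equation}

\subsection{A Local Substitute for Distant Outcomes}

Work just after the round, and fix an interval $\Omega$ of $4mL$ sites. Let $\Yold$ be all records of earlier rounds. Let $\Yin$ and $\Yout$ be the records of this round inside and outside $\Omega$. Divide $\Omega$ from left to right into $m$ blocks of $4L$ sites, and let $A_j$ be the registers of block $j$ other than completed records.

Conditional on $\Yold$, the state $\Psi(e)$ is pure. A gate multiplies the Schmidt rank across a cut by at most $d^2$, and on-site operations do not increase it. The conditional state therefore has Schmidt rank at most $d^{2D}$ across each cut. Its mutual information between $\Omega$ and the complement is at most $8D\ln d$.

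Let $\sigma$ be the state $\Psi(e)$ with all completed records dephased. The chain rule and data processing give
\begin{equation}
\begin{aligned}
\sum_{j=1}^m I(A_j:\Yout\,|\,A_{j+1}\cdots A_m\Yin\Yold)_\sigma
&=I(A_1\cdots A_m:\Yout\,|\,\Yin\Yold)_\sigma\\
&\le I(A_1\cdots A_m\Yin:\Yout\,|\,\Yold)_\sigma\le8D\ln d .
\end{aligned}
\end{equation}
Fix $j$ for which the summand is at most $\delta$. Write $A=A_j$, $B=A_{j+1}\cdots A_m$, and $r=(\Yold,\Yin)$.

For each value of $r$, of probability $p_r$, let $I_r=I(A:\Yout|B)$ in the conditional state. Apply the channel of Eq.~\eqref{eq:FR}, discard $B$, and read the new copy of $\Yout$ in the record basis. This defines a measurement on $B$. Let $M$ be a unitary dilation of it, controlled by $r$ and acting on $B$ and on new spare ancillas in $\Omega$. One of these ancillas, $Y'$, receives the result.

Let $\sigma'$ be the state $M\Psi(e)$ with $r$ and $Y'$ dephased. Identifying $Y'$ with $\Yout$, monotonicity of the fidelity gives
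\begin{equation}
F(\sigma_{rA\Yout},\sigma'_{rAY'})\ge\sum_rp_re^{-I_r/2}\ge1-\delta/2 .
\end{equation}
By Uhlmann's theorem, these two states have purifications at distance at most $\sqrt\delta$.

For an operator controlled by $r$ and $\Yout$, let a prime denote the same operator with the control $\Yout$ replaced by $Y'$. If $X$ is such a controlled unitary acting on $A$, then
\begin{equation}
\|(X'-1)M\Psi(e)\|\le\|(X-1)\Psi(e)\|+2\sqrt\delta .
\label{eq:transfer}
\end{equation}
To see this, note that $X$ and $X'$ are block diagonal in their controls. The two norms can therefore be evaluated on the purifications above, and $\|X-1\|\le2$.

\subsection{Cancellation by Commutators}

Divide block $j$ from left to right into intervals $\Omega_0,\dots,\Omega_3$ of $L$ sites. For $g\in J$, let $T_a(g)=u_a(g)U_{<\Omega_a}(g)$ be strings satisfying Eq.~\eqref{eq:S}. Below we repeatedly use that two operators commute if the only registers they share are controls of both.

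Since $B$ lies to the right of $A$, the unitary $M$ commutes with every $T_a(g)$. The vectors $\Phi(h)=M\Psi(h)$ thus satisfy
\begin{equation}
\|T_a(g)\Phi(h)-\Phi(gh)\|\le\epsilon,\qquad g,h\in J.
\label{eq:true}
\end{equation}

Let $a\in\{2,3\}$. The unitary $X=T_1(g)^{-1}T_a(g)$ acts only on $\Omega_1\cup\Omega_2\cup\Omega_3$, apart from its controls, and $\|(X-1)\Psi(e)\|\le2\epsilon$. By Eq.~\eqref{eq:transfer}, $\|(X'-1)\Phi(e)\|\le2\epsilon+2\sqrt\delta$. Moreover, $X'$ commutes with $T_0(h)$, and $\Phi(h)$ is within $\epsilon$ of $T_0(h)\Phi(e)$. Hence
\begin{equation}
\|T_1'(g)\Phi(h)-T_a'(g)\Phi(h)\|=\|(X'-1)\Phi(h)\|\le4\epsilon+2\sqrt\delta .
\label{eq:agree}
\end{equation}

The substituted strings agree with one another, but they need not agree with the true strings. Define the mismatch and a corrected string by
\begin{equation}
Z_a(g)=T_a'(g)T_a(g)^{-1}=u_a'(g)u_a(g)^{-1},\qquad
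S_a(g)=Z_a(g)^{-1}T_1'(g).
\end{equation}
Since $Z_a(g)^{-1}T_a'(g)=T_a(g)$, Eqs.~\eqref{eq:true} and~\eqref{eq:agree} give
\begin{equation}
\|S_a(g)\Phi(h)-\Phi(gh)\|\le\epsilon_1:=5\epsilon+2\sqrt\delta .
\end{equation}
By unitarity, also $\|S_a(g)^{-1}\Phi(h)-\Phi(g^{-1}h)\|\le\epsilon_1$. Write $[v,w]=vwv^{-1}w^{-1}$. Four applications of these bounds yield, for $g_1,g_2,h\in J$,
\begin{equation}
\bigl\|[S_2(g_1),S_3(g_2)]\,\Phi(h)-\Phi([g_1,g_2]h)\bigr\|\le4\epsilon_1 .
\label{eq:comm}
\end{equation}

Apart from controls, $Z_2(g_1)$ acts on $\Omega_2$, $Z_3(g_2)$ acts on $\Omega_3$, and every $T_1'(g)$ acts to the left of both. The two mismatches therefore commute with each other and with every $T_1'(g)$. They cancel exactly:
\begin{equation}
[S_2(g_1),S_3(g_2)]=[T_1'(g_1),T_1'(g_2)]
=[u_1'(g_1),u_1'(g_2)]\;U_{<\Omega_1}([g_1,g_2]).
\end{equation}
The right side does not involve $\Yout$. Since $M$ commutes with $U_{<\Omega_1}$, the operator
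\begin{equation}
\widetilde T=M^\dagger\,[T_1'(g_1),T_1'(g_2)]\,M
\end{equation}
is a $[g_1,g_2]$-string ending in $\Omega$ whose only controls outside $\Omega$ belong to $\Yold$. By Eq.~\eqref{eq:comm}, it maps $\Psi(h)$ to within $4\epsilon_1$ of $\Psi([g_1,g_2]h)$. A product of at most $\kappa$ such strings handles any element of $[J,J]$, with error at most $4\kappa\epsilon_1$.

Finally, conjugate this product by the unitary that implements the round. For fixed $\Yold$, that unitary is a product of on-site factors commuting with the $U_i$. The factors outside $\Omega$ commute with the string, because the string no longer reads $\Yout$. We obtain a string ending in $\Omega$ at the time just before the round, which proves Eq.~\eqref{eq:roundstep}.

\subsection{The Initial State}

Apply Eq.~\eqref{eq:circuitstep} to $V_R$, which gives $L=2D+1$. Then apply Eqs.~\eqref{eq:roundstep} and~\eqref{eq:circuitstep} alternately, $R$ times each. Each pair of steps multiplies $L$ by at most $4m+1$. It multiplies the sum of the error and $\sqrt\delta$ by at most $\alpha$, because $8\kappa+1\le20\kappa$. At the initial time, $\mathsf S(\G^{(R)},L_*,\epsilon_*)$ therefore holds with
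\begin{equation}
L_*\le(2D+1)(4m+1)^R,\qquad \epsilon_*=\alpha^R(\epsilon+\sqrt\delta).
\end{equation}
No round has been completed at this time, so the strings have no controls.

Fix $g\in\G^{(R)}$. Since $n-1\ge2L_*$, there are $g$-strings $T_{\rm l}$ and $T_{\rm r}$ that satisfy Eq.~\eqref{eq:S} and end in disjoint intervals, with that of $T_{\rm l}$ on the left. The operator $\widehat T=T_{\rm r}\prod_{i=0}^nU_i(g)^{-1}$ has support disjoint from that of $T_{\rm l}$. It acts on the invariant state $\Psi(e)$ in the same way as $T_{\rm r}$. Hence $\|T_{\rm l}\Psi(e)-\widehat T\Psi(e)\|\le2\epsilon_*$. Because $\Psi(e)$ is a product state, its expectation values satisfy
\begin{equation}
|\langle T_{\rm l}\rangle|\ge|\langle T_{\rm l}\rangle|\,|\langle\widehat T\rangle|
=|\langle T_{\rm l}^\dagger\widehat T\rangle|\ge1-2\epsilon_*^2 .
\end{equation}
It follows that
\begin{equation}
|\bra{\Pf}U_0(g)\ket{\Pf}|=|\langle\Psi(e)|\Psi(g)\rangle|\ge1-2\epsilon_*^2-\epsilon_* .
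\end{equation}
This is at least $1-3\epsilon_*$ when $\epsilon_*\le1$, and Eq.~\eqref{eq:scalar} is trivial otherwise. \qed

\end{document}
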